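# A Short Proof for C-Planarity Testing of Embedded Clustered Graphs with Bounded Dual Carving-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The C-Planarity Testing problem asks whether a graph with a hierarchy of vertex clusters can be drawn without crossings, with the clusters shown as properly nested disks. For connected embedded flat instances, Da Lozzo, Eppstein, Goodrich, and Gupta solved it in $O(2^{4\omega+\log\omega}n+n^2)$ time, given a carving decomposition of the dual graph of width $\omega$.

We give a short, self-contained proof of this theorem. An instance is c-planar exactly when a spanning tree of a certain weight can be drawn inside its faces, and Temperley's bijection makes being a spanning tree a local condition. The resulting dynamic program stores one bit per boundary vertex and edge, and keeps no connectivity information. It runs in $O(10^\omega n)$ time and applies unchanged to non-flat instances.

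## 1 Introduction

Networks often come with a hierarchy of groups, such as the packages of a program, and a good drawing should display this hierarchy along with the edges. The usual model is the *clustered graph*, or *c-graph*, $\mathcal C(G,\mathcal T)$. Here $G=(V,E)$ is a graph and $\mathcal T$ is a rooted tree with leaf set $V$. An internal node $\mu$ of $\mathcal T$ is a *cluster*, and $V_\mu$ is the set of leaves below it. The c-graph is *flat* if all leaves have depth two, and *embedded* if the combinatorial embedding of $G$ is prescribed.

Feng, Cohen, and Eades [7] posed the C-Planarity Testing problem and solved it when every cluster induces a connected subgraph; see also [3, 5]. Di Battista and Frati [6] solved it for embedded flat c-graphs with faces of length at most five. Fulek and Tóth [8] found the first polynomial-time algorithm for all instances. Bläsius, Fink, and Rutter [2] then obtained a faster one, which is quadratic on flat instances.

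**Motivations and contributions.** The main theorem of Da Lozzo, Eppstein, Goodrich, and Gupta [4] concerns connected embedded flat c-graphs whose dual $\delta(G)$ has carving-width $\omega$. It gives a running time of $O(2^{4\omega+\log\omega}n+n^2)$ when a decomposition of width $\omega$ is supplied, and $O(2^{4\omega+\log\omega}n+n^3)$ when it is not.

We know of two earlier routes to this theorem. The proof in [4] starts from the characterization in [6], makes $G$ 2-connected, and converts the decomposition into one whose cuts are bonds. It then develops operations on non-crossing partitions, with counters attached to their parts. Alternatively, the theorem follows from [2], which reduces the problem to Synchronized Planarity and solves that by three graph transformations, using PQ-trees, SPQR-trees, and a potential function. We prove the following without any of these tools.

**Theorem 1.** *Let $\mathcal C(G,\mathcal T)$ be an $n$-vertex embedded c-graph, flat or not, with $G$ connected. Given a carving decomposition of $\delta(G)$ of width $\omega$, one can decide whether $\mathcal C$ is c-planar in $O(10^\omega n)$ time. If no decomposition is given, $O(10^\omega n+n^3)$ time suffices, where $\omega$ is the carving-width of $\delta(G)$.*

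As $10^\omega\le 2^{4\omega}$, this contains the main theorem of [4]. It also improves the term $4^{4\omega+\log\omega}n$ stated there for non-flat instances.

The proof has two steps. In Section 2, we encode the whole cluster hierarchy in a weight function, so that the task becomes drawing a maximum-weight spanning tree inside the faces of $G$. In Section 3, we replace "spanning tree" by a rule that distributes the vertices and edges of $G$ among the faces. What remains is a dynamic program over subsets.

Several ingredients are old. Lemma 3 is a variant of the characterizations in [6, 7]. Weighting edges by lowest common ancestors goes back to work on connected clusters [3, 5], and recognizing by its weight a tree in which given sets are connected is familiar from join trees [1]. Lemma 5 is Temperley's bijection [13], and its proof follows Kenyon, Propp, and Wilson [11]. Williams [14] used the same local description of trees in integer programming. Our contribution is the weighted characterization in Theorem 4 and its combination with this bijection.

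## 2 Definitions and Preliminaries

As in [4], $G$ is simple and connected. We assume $n\ge3$. All drawings are piecewise linear and respect the given embedding. No outer face is prescribed, so we draw on the sphere.

**C-Planarity.** A cluster with the same vertex set as its parent does not affect the problem, and we assume there is none. Thus $\mathcal T$ has $O(n)$ nodes. From now on, *cluster* means non-root cluster, so $V_\mu\ne V$. We write $E_\mu$ for the edge set of $G[V_\mu]$.

A *c-planar drawing* is a planar drawing of $G$ with a closed disk $D(\mu)$ for each cluster $\mu$, such that:

1. $D(\mu)$ contains $G[V_\mu]$ in its interior, and contains no other vertex;
2. the disk of a cluster lies in the interior of the disks of its ancestors, and disjoint clusters have disjoint disks; and
3. each edge meets the boundary of each disk in at most one point, where it crosses.

The c-graph is *c-planar* if it has such a drawing. To obtain a drawing in the plane, delete a point outside $G$ and all the disks.

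**Faces, chords, and cells.** Since $G$ is connected, a face of length $\ell$ is a polygon with $\ell$ *corners* and $\ell$ *sides*. These are the occurrences of vertices and edges along its boundary walk. A *chord* is a new edge drawn inside a face between two distinct corners. It may be a loop, or parallel to another edge.

Let $S$ be a set of pairwise non-crossing chords. The faces of the plane multigraph $H=G+S$ are called *cells*. We also view $S$ as a graph on $V$, and call it a *chord tree* if it is a spanning tree. A vertex, edge, chord, or cell *belongs to* a cluster $\mu$ if all of its vertices are in $V_\mu$. We write $H_\mu=H[V_\mu]$.

**Observation 2.** *The cells that belong to $\mu$ are exactly the faces of $H_\mu$ that contain no vertex of $V\setminus V_\mu$.*

Indeed, a cell that belongs to $\mu$ has its boundary in $H_\mu$, so it is such a face. Conversely, every edge of $H$ outside $H_\mu$ has an end in $V\setminus V_\mu$ and lies in the same face of $H_\mu$ as that end. Hence a face of $H_\mu$ without such vertices contains no part of $H$.

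**Carving-width.** A *carving decomposition* of $\delta(G)$ is a rooted binary tree whose leaves are the faces of $G$. Its nodes are called *bags*. For a bag $\nu$, let $F_\nu$ be the set of faces below $\nu$, and let $\overline F_\nu$ be the set of all other faces. The decomposition has *width* at most $\omega$ if, for every bag $\nu$, at most $\omega$ edges separate a face of $F_\nu$ from a face of $\overline F_\nu$, and every face has length at most $\omega$. The *carving-width* of $\delta(G)$ is the least width of a decomposition.

*Remark.* The condition on face lengths is automatic unless $G$ has bridges. It says that a loop of $\delta(G)$ counts, with both ends, at its own leaf. This is the reading that [4] uses: it takes bounded dual carving-width to imply bounded face size, and its reduction to 2-connected graphs treats the cut at a leaf as the whole face boundary. If loops were ignored, all trees would have width zero. The theorem would then include an unparameterized quadratic bound, which follows from [2] but from neither the argument in [4] nor ours.

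**Tools.** We use Euler's formula and *tree–cotree duality*: in a connected plane multigraph, the duals of the edges outside a spanning tree form a spanning tree of the dual. For non-flat instances, we use constant-time lowest common ancestor queries after linear preprocessing [10].

Only when no decomposition is given do we need one further result, also used in [4]. A minimum-width carving decomposition of a planar multigraph with $m$ edges can be computed in $O(m^3)$ time, by Gu and Tamaki's refinement [9] of the algorithm of Seymour and Thomas [12]. Loops can be deleted beforehand, since face lengths do not depend on the decomposition.

### 2.1 Relationship between C-Planarity and Spanning Trees

**Lemma 3.** *$\mathcal C$ is c-planar if and only if there is a chord tree $S$ such that, for every cluster $\mu$,*

*(a) $S[V_\mu]$ is connected, and*

*(b) all vertices of $V\setminus V_\mu$ lie in one face of $H_\mu$.*

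**Proof.** Suppose that $S$ exists. Let $K_\mu$ be the complement of the face in (b). By Observation 2, $K_\mu$ is the union of the vertices, edges, and cells of $H$ that belong to $\mu$. Hence the sets $K_\mu$ are nested or disjoint just as the clusters are.

By (a), $H_\mu$ is connected, so the face in (b) is an open disk. A curve that runs in this face close to its boundary therefore bounds a disk $D(\mu)$, which is a thin neighborhood of $K_\mu$. The curve crosses each edge with exactly one end in $V_\mu$ once, and meets no other edge. Choosing these neighborhoods top-down and thin enough gives a c-planar drawing.

Conversely, take a c-planar drawing and start with $S=\emptyset$. Process the clusters bottom-up, and finish with the root, whose region is the whole sphere. At $\mu$, as long as $S[V_\mu]$ is disconnected, we add a chord in the interior of $D(\mu)$ joining two of its components. Earlier chords lie in $D(\mu)$ or in disks disjoint from it, and none meets the boundary of $D(\mu)$. The new chord is found as follows.

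- If an edge of $G[V_\mu]$ joins two components, draw the chord alongside this edge.
- Otherwise, since $G$ is connected, $\mu$ is not the root and every component is incident to an edge of $G$ leaving $V_\mu$. So two consecutive crossings on the boundary of $D(\mu)$ are made by edges from different components. Draw the chord alongside the first edge, then just inside the boundary, then back alongside the second edge.

At this stage no chord leaves $V_\mu$, so $S$ remains a forest. In the end, $S$ is a chord tree satisfying (a). Once $\mu$ has been processed, no further chord has both ends in $V_\mu$, as it would close a cycle. Thus $H_\mu$ lies in $D(\mu)$. The complement of $D(\mu)$ is connected and contains $V\setminus V_\mu$, which gives (b). ∎

Both conditions can be checked by a single sum. Let the *weight* $w(a)$ of a vertex, edge, chord, or cell $a$ be the number of clusters to which it belongs. Let $w(S)$ be the total weight of the chords of $S$ and the cells of $G+S$, and set

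$$W=\sum_{\mu}\bigl(|V_\mu|-1+|E_\mu|\bigr).$$

**Theorem 4 (Characterization).** *Every chord tree $S$ has $w(S)\le W$. Equality holds for some chord tree if and only if $\mathcal C$ is c-planar.*

**Proof.** Let $s_\mu$ and $c_\mu$ be the numbers of chords and cells that belong to $\mu$, so that $w(S)=\sum_\mu(s_\mu+c_\mu)$. Since $S[V_\mu]$ is a forest, $s_\mu\le|V_\mu|-1$, with equality exactly when (a) holds.

The graph $H_\mu$ is a forest plus $|E_\mu|$ edges. It therefore has at most $|E_\mu|+1$ faces, and exactly that many if (a) holds. At least one of these faces contains a vertex of $V\setminus V_\mu$. By Observation 2, $c_\mu\le|E_\mu|$, and when (a) holds, equality is equivalent to (b).

Hence $w(S)\le W$, with equality exactly when (a) and (b) hold for every cluster. Now apply Lemma 3. ∎

## 3 A Dynamic-Programming Algorithm for Flat and General Instances

We now compute the maximum weight of a chord tree. The clusters play no further role, except through $w$.

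**A local description of trees.** Call the elements of $I=V\cup E$ *items*, and fix a vertex $r$. Given a set of non-crossing chords, we let every chord and every cell *pick* one item, according to two rules:

- a chord picks one of its ends, but not $r$;
- a cell picks an edge of $G$ on its boundary, or the vertex $r$ if $r$ is on its boundary.

**Lemma 5.** *A set $S$ of non-crossing chords is a chord tree if and only if its chords and cells can pick so that every item is picked exactly once.*

**Proof.** Let $S$ be a chord tree. Root it at $r$, and let each chord pick its end farther from $r$. By tree–cotree duality in $G+S$, the duals of the edges of $G$ form a spanning tree on the cells. Root this tree at a cell incident to $r$. That cell picks $r$, and every other cell picks the edge separating it from its parent.

Conversely, suppose that every item is picked once. The chords are matched with the vertices other than $r$, so $|S|=n-1$. It suffices to show that $S$ has no cycle.

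Let $C$ be a cycle of $S$, possibly of length one or two. Its chords pick all of its vertices, so $r$ is not on $C$. Let $\Omega$ be the open side of $C$ that does not contain $r$, and suppose it contains $v$ vertices, $s$ chords, $e$ edges of $G$, and $c$ cells.

The vertices of $C$ are already taken, so the picks match the chords in $\Omega$ with the vertices in $\Omega$. Since $C$ has no edge of $G$, they also match the cells in $\Omega$ with the edges of $G$ in $\Omega$. Thus $v-s-e+c=0$. But $C$ and the part of $G+S$ in $\Omega$ form a connected plane graph with $c+1$ faces, and Euler's formula gives $v-s-e+c=1$. This is a contradiction. ∎

**Partial solutions.** Let $R$ be a set of faces, or a polygon inside one face, and let $I(R)$ be the set of items incident to $R$. A *partial solution* on $R$ is a set of non-crossing chords inside $R$, together with pairwise distinct picks for these chords and for the cells into which they cut $R$. Its weight is the total weight of these chords and cells.

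For $X\subseteq I(R)$, let $A_R(X)$ be the maximum weight of a partial solution on $R$ whose set of picked items is $X$. It is $-\infty$ if there is none. For a bag $\nu$, we abbreviate $A_{F_\nu}$ to $A_\nu$. If $\rho$ is the root bag, Theorem 4 and Lemma 5 give

$$\mathcal C\text{ is c-planar}\iff A_\rho(I)=W. \tag{1}$$

The *boundary* of a bag $\nu$ is $B_\nu=I(F_\nu)\cap I(\overline F_\nu)$.

**Observation 6.** *In a decomposition of width $\omega$, every bag has $|B_\nu|\le2\omega$.*

Indeed, $B_\nu$ contains at most $\omega$ edges. Going around a vertex of $B_\nu$, we pass from $F_\nu$ to $\overline F_\nu$ and back, so the vertex is incident to at least two of these edges. Hence $B_\nu$ also contains at most $\omega$ vertices.

Call a set $X$ *relevant* for $\nu$ if $X\subseteq I(F_\nu)$ and $I\setminus X\subseteq I(\overline F_\nu)$. Such a set is determined by $X\cap B_\nu$, which we use as its index. For $\rho$, the only relevant set is $I$.

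**Algorithm 1.** Visit the bags bottom-up. At each bag $\nu$, compute $A_\nu(X)$ for all relevant $X$, as in the next two lemmas. Accept if $A_\rho(I)=W$.

**Lemma 7.** *The table of a leaf bag can be computed in $9^\omega\omega^{O(1)}$ time.*

**Proof.** Let the leaf be a face $f$ of length $\ell\le\omega$. A *subpolygon* $P$ of $f$ passes through two or more corners of $f$ in cyclic order, joining consecutive ones by a side of $f$ or by a chord. Up to deformation, $P$ is determined by the set of corners and sides of $f$ that it uses. Let $|P|$ be the size of this set. We compute $A_P$ for all subpolygons, including $f$ itself.

A partial solution on $P$ either has no chord, so that $P$ is its only cell, or is split in two by a chord. Hence $A_P(\{x\})=w(P)$ if $P$, as a cell, may pick $x$. In all other cases,

$$A_P(X)=\max\bigl(w(c)+A_{P'}(X')+A_{P''}(X'')\bigr).$$

The maximum ranges over the chords $c$ that split $P$ into subpolygons $P'$ and $P''$, the ends $v\ne r$ of $c$, and the partitions $X=\{v\}\sqcup X'\sqcup X''$ with $X'\subseteq I(P')$ and $X''\subseteq I(P'')$. An empty maximum is $-\infty$. Since $X'$ and $X''$ are smaller than $X$, the entries can be filled in order of increasing $|X|$.

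For a given $P$, there are at most $\ell^2$ choices of $(c,v)$. Since $|P'|+|P''|=|P|+2$, each leaves at most $2^{|P|+2}$ choices of $(X',X'')$. Summing over all subsets of the $2\ell$ corners and sides, the total number of terms is at most

$$4\ell^2\sum_{p=0}^{2\ell}\binom{2\ell}{p}2^p=4\ell^2\,9^\ell.$$

Finally, a weight is the depth of the lowest node of $\mathcal T$, other than a leaf, above the at most $\ell$ vertices concerned. It is found with $O(\ell)$ lowest common ancestor queries. ∎

**Lemma 8.** *The table of a bag $\nu$ can be computed in $9^\omega\omega^{O(1)}$ time from those of its children $\nu'$ and $\nu''$.*

**Proof.** A partial solution on $F_\nu$ is the union of partial solutions on $F_{\nu'}$ and $F_{\nu''}$ that pick disjoint sets of items. Thus

$$A_\nu(X)=\max_{X=X'\sqcup X''}\bigl(A_{\nu'}(X')+A_{\nu''}(X'')\bigr),$$

where $X'\subseteq I(F_{\nu'})$ and $X''\subseteq I(F_{\nu''})$. If $X$ is relevant for $\nu$, then $I\setminus X'\subseteq I(F_{\nu''})\cup I(\overline F_\nu)=I(\overline F_{\nu'})$. So $X'$ is relevant for $\nu'$, and likewise $X''$ is relevant for $\nu''$.

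Taken over all relevant $X$, the terms correspond to the ways of assigning each item to one of the three sets $F_{\nu'}$, $F_{\nu''}$, $\overline F_\nu$ to which it is incident. An item incident to only one of them leaves no choice. An item incident to $j\in\{2,3\}$ of them has $j\le3^{j/3}$ choices, and lies in exactly $j$ of the boundaries $B_{\nu'}$, $B_{\nu''}$, $B_\nu$. By Observation 6, the number of terms is at most

$$3^{(|B_{\nu'}|+|B_{\nu''}|+|B_\nu|)/3}\le 9^\omega.$$

Only the items of $B_{\nu'}\cup B_{\nu''}$ are needed to list the terms and index the tables. To tell which of them lie in $B_\nu$, we keep with each boundary item the number of its incident faces below the current bag, and compare it with its total number of incident faces. ∎

**Proof of Theorem 1.** If there are $k$ clusters, then $W=\sum_{x\in I}w(x)-k$, so $W$ can be computed in $O(n)$ time. Algorithm 1 is correct by (1). There are $O(n)$ bags, so by Lemmas 7 and 8 it takes $9^\omega\omega^{O(1)}n=O(10^\omega n)$ time. If no decomposition is given, we first compute an optimal one in $O(n^3)$ time [9, 12]. ∎

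## 4 Flat Instances versus General Instances

This section is not needed for Theorem 1. It explains why cells carry weight as well as chords.

For flat instances, condition (b) of Lemma 3 can be tested in advance on $G$ alone. Di Battista and Frati [6] call this condition *hole-freeness*: for some outer face, no cycle within a cluster encloses a vertex outside that cluster. They show that a hole-free flat c-graph is c-planar if and only if edges can be added inside its faces, without crossings, to make every cluster connected.

The October 2019 arXiv version of [4] asserts the same for non-flat instances, but there it fails. Let $G$ be a star with center $b$ and leaves $a,x,a',y$ in this cyclic order, and take the nested clusters $\{a,a'\}\subset\{a,a',b\}$. This instance is hole-free, since $G$ has no cycle, and adding the edge $aa'$ makes both clusters connected.

However, condition (a) for the smaller cluster forces a chord $aa'$. The cycle $aba'$ then separates $x$ from $y$, violating (b) for the larger cluster. So the instance is not c-planar. The flat theorem of [4] is unaffected by this example, and Theorem 4 handles it because the cell weights detect holes created by chords.

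## 5 Conclusions

We reduced C-Planarity Testing of connected embedded c-graphs to finding a maximum-weight chord tree, and solved that problem with two recurrences over subsets. The argument needs neither 2-connectivity nor special decompositions, and it does not depend on the depth of the hierarchy. Tracing back through the tables yields a chord tree, from which Lemma 3 constructs a c-planar drawing. It would be interesting to know whether the local description in Lemma 5 also leads to a simple polynomial-time algorithm for embedded c-graphs of unbounded width.
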